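\documentclass{amsart}
\usepackage[margin=3cm]{geometry}
\usepackage{amssymb}

\newcommand{\bd}{\partial}
\newcommand{\wh}{\widehat}
\newcommand{\Z}{\mathbb{Z}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem*{note}{Notation}
\numberwithin{equation}{section}

\begin{document}

\title{Unknotting Tunnels in Taut Surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\tau$ be an unknotting tunnel for a $3$-manifold with toral boundary. We give a necessary and sufficient condition for $\tau$ to be isotopic into a taut surface in a given homology class. In $S^3$ we classify the tunnels that lie in no minimal genus Seifert surface. In particular, every tunnel of a knot whose Alexander polynomial is monic of degree twice the genus lies in such a surface.
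\end{abstract}

\maketitle

\section{Introduction and Motivation}

A tunnel number one link exterior carries two basic structures, a genus two Heegaard splitting and a minimal genus Seifert surface. It is natural to ask whether they can be seen together, with the tunnel lying in the surface.

Rathbun \cite{Rat} proved that they can when the link is fibered. Banks and Rathbun \cite{BanRat} extended this to fibered links in any $3$-manifold and described the action of the monodromy on the tunnel. Without a fibration, the known results are partial. Scharlemann and Thompson \cite{SchTho} showed that a tunnel of a knot in $S^3$ is disjoint from some minimal genus Seifert surface, and Taylor \cite{Tay} generalized this to links in other manifolds. Scharlemann and Thompson also defined an invariant $\rho\in\mathbb{Q}/2\Z$ for tunnels of knots that are not $2$-bridge, and showed that the tunnel lies in a minimal genus Seifert surface if $\rho\neq1$. Scharlemann \cite{Sch} analyzed the case $\rho=1$ for knots of genus one. Some hypothesis is needed: a knot with a tunnel in a genus one Seifert surface is $2$-bridge, whereas there are satellite knots of genus one and tunnel number one (see \cite{GodTer} and \cite[Section 1]{Sch}).

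This paper determines exactly when the tunnel lies in the surface. Let $\tau$ be an unknotting tunnel for $M$, let $r$ be its meridian, and let $\varphi\in H^1(M;\Z)$. Let $e$ be the boundary of an essential disk in the handlebody $M\setminus n(\tau)$. The class $\varphi$ assigns an integer height to each point of $e\cap r$, and we list these heights in their cyclic order along $e$. A \emph{peak} is a term larger than both of its neighbors. The definitions are in Section \ref{sec:def}, as is the mild condition that $e$ be \emph{generic}; at least one curve of any complete disk system is generic.

\begin{theorem}\label{thm:main}
Let $M$ be a compact, connected, orientable, irreducible $3$-manifold whose boundary is a nonempty union of incompressible tori. Let $\tau$ be an unknotting tunnel for $M$, let $\varphi\in H^1(M;\Z)$ be nonzero, and let $e$ be a generic disk curve. Then $\tau$ can be isotoped to lie in a taut surface dual to $\varphi$ if and only if the height sequence of $e$ has a peak.
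\end{theorem}

These are the heights used in Brown's test for fibering \cite{Bro,DunThu}; the same data determine the Thurston norm \cite{FriSchTil}. What matters here is their order along $e$, which the relator does not record. Brown's test supplies a peak for every fibered class, so Rathbun's theorem is a special case.

\begin{corollary}\label{cor:fiber}
If $M$ is as above and fibers over the circle, then $\tau$ can be isotoped to lie in a fiber of any given fibration.
\end{corollary}

For a knot $K\subset S^3$ of genus $g$, let $a(K)$ be the coefficient of $t^g$ in the symmetrized Alexander polynomial. A \emph{summit} of a height sequence is a maximal run of equal terms that is higher than the terms on either side.

\begin{theorem}\label{thm:knots}
Let $\tau$ be an unknotting tunnel for a nontrivial knot $K\subset S^3$. All summits of all disk curves have the same length $w(K,\tau)$, and $\tau$ can be isotoped into a minimal genus Seifert surface if and only if $w(K,\tau)=1$. Moreover, $w(K,\tau)$ divides $a(K)$. In particular, if $a(K)=\pm1$, then every tunnel of $K$ lies in a minimal genus Seifert surface.
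\end{theorem}

Fibered knots have $a(K)=\pm1$, and so do certain non-fibered Montesinos knots of tunnel number one (see \cite[Section 3.3]{Aso} and \cite{HirMur}).

Next we classify the exceptions in $S^3$. The upper and lower tunnels of $2$-bridge knots and links are called \emph{simple}. By \cite{SchTho,ChoMcC}, every other tunnel comes with a distinguished disk in $n(K\cup\tau)$, whose boundary we call $\sigma$ (see Section \ref{sec:twist}). Say that $\tau$ is \emph{integral} if $\sigma$ meets $r$ in exactly two points; for knots this is the condition $\rho=1$. Two strands of $K$ then pass through the disk. Adding $n$ half twists to them gives a link $K_n$ with a tunnel $\tau_n$. Write $\|K\|$ for the Thurston norm of the class of a Seifert surface.

\begin{theorem}\label{thm:class}
Let $\tau$ be an unknotting tunnel for a nontrivial, nonsplit, oriented link $K\subset S^3$.
\begin{enumerate}
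\item If $\tau$ is simple, or is not integral, or the two strands pass through the disk in opposite directions, then $\tau$ lies in a minimal genus Seifert surface.
\item Otherwise there is an integer $n_0$ with $\|K_n\|=\|K_{n_0}\|+|n-n_0|$ for all $n$, and $\tau_n$ lies in a minimal genus Seifert surface for $K_n$ if and only if $n\neq n_0$.
\end{enumerate}
In particular, if $K$ has two components, then $\tau$ lies in a minimal genus Seifert surface for at least one of the two relative orientations of $K$.
\end{theorem}

For knots, the non-integral case of (1) is the theorem of Scharlemann and Thompson. Part (2) settles the case $\rho=1$. Finally, we show that the hypotheses in these theorems are needed.

\begin{theorem}\label{thm:examples}
Let $k\geq2$.
\begin{enumerate}
\item There are infinitely many hyperbolic knots $K$ with exactly one unknotting tunnel $\tau$ and with $w(K,\tau)=k$.
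\item There is a genus one knot $K$ with $|a(K)|=k$ and a tunnel $\tau$ with $w(K,\tau)=k$.
\item There is an oriented two-component link with a tunnel that lies in no minimal genus Seifert surface.
\end{enumerate}
\end{theorem}

The proofs compare surfaces in the handlebody whose boundaries differ by a pair of pants. Outermost disks and waves are used to position tunnels in \cite{SchTho,Sch,Rat}, and waves in genus two are studied in \cite{Ber}. Our point of view is suggested by the complex of cycles \cite{BesBuxMar}, which is a tree in genus two, although we do not use that fact.

\section{Background and Definitions}\label{sec:def}

\subsection{$3$-Manifolds}

\begin{note}
We write $n(A)$ for an open regular neighborhood of $A$, and $X|A$ for $X$ cut along $A$. Unless we say otherwise, essential curves on a surface are in pairwise minimal position: take geodesics, and push parallel copies slightly apart. Isotopies of properly embedded arcs may move their endpoints. Throughout, $M$ is as in Theorem \ref{thm:main} and $\varphi\neq0$.
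\end{note}

\begin{definition}
For a compact surface $F$, let $\chi_-(F)$ be the sum of $\max(0,-\chi)$ over its components. The \emph{Thurston norm} $\|\varphi\|$ is the least value of $\chi_-$ on properly embedded oriented surfaces dual to $\varphi$. Such a surface $F$ is \emph{taut} if $\chi_-(F)=\|\varphi\|$ and, on each torus of $\bd M$, the curves of $\bd F$ are essential and coherently oriented.
\end{definition}

\subsection{Tunnels}

\begin{definition}
A properly embedded arc $\tau\subset M$ is an \emph{unknotting tunnel} if $H=M\setminus n(\tau)$ is a handlebody. The surface $S=\bd H$ has genus two, and $M$ is obtained from $H$ by attaching a $2$-handle along the meridian $r\subset S$ of $\tau$. We regard $S|r$ as a subsurface of $\bd M$, and $\varphi$ as a class on $H$ that vanishes on $r$.
\end{definition}

\begin{definition}
A \emph{disk curve} is an essential curve $e\subset S$ that bounds a disk $E\subset H$. It is \emph{generic} if $\varphi$ is nonzero on each of the one or two solid tori of $H|E$.
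\end{definition}

\begin{lemma}\label{lem:basic}
The curve $r$ meets every disk curve at least twice. An essential curve $\gamma\subset S$ is a disk curve if either
\begin{enumerate}
\item $\varphi(\gamma)=0$ and $\gamma$ misses a generic disk curve, or
\item $\gamma$ is null-homologous in $H$ and misses a disk curve.
\end{enumerate}
\end{lemma}

\begin{proof}
If $r$ met a disk curve at most once, it would miss some disk curve, and hence a nonseparating one. Then $M$ would contain a nonseparating disk, which is impossible. In (1) and (2), $\gamma$ lies in a solid torus of $H|E$ and is null-homotopic there, so Dehn's Lemma applies.
\end{proof}

\begin{definition}
Let $e$ be a disk curve, and let $p_1,\dots,p_N$ be the points of $e\cap r$ in cyclic order along $e$. Let $\ell_i$ be a loop that follows $e$ from $p_i$ to $p_{i+1}$ and returns along $r$. The \emph{height sequence} of $e$ is the cyclic sequence of integers, defined up to an additive constant, with $h_{i+1}-h_i=\varphi(\ell_i)$. It is well defined because $\varphi(r)=\varphi(e)=0$. Note that a peak is a summit of length one.
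\end{definition}

\subsection{Cycles and Waves}

\begin{definition}
A \emph{cycle} is a nonempty oriented multicurve $c\subset S$, no nonempty union of whose components is null-homologous. So its components are nonseparating, and parallel components are coherently oriented. The \emph{positive side} of $c$ is on its left. A \emph{positive} (or \emph{negative}) \emph{band} for $c$ is an essential arc $b$ in $S|c$ with both ends on the positive (or negative) side. Let $c_b$ be the result of surgering $c$ along $b$ and deleting any pair of parallel, oppositely oriented curves. A \emph{wave} of a curve $e$ at $c$ is an arc of $e|c$ that is a band.
\end{definition}

\begin{definition}
A \emph{$\theta$-decomposition} $(P,P')$ consists of three nonseparating curves $\gamma_1,\gamma_2,\gamma_3$ that cut $S$ into two pairs of pants $P$ and $P'$. We orient the curves so that $\bd P=\gamma_1+\gamma_2+\gamma_3=-\bd P'$. It \emph{carries} the cycles $c=\sum n_i\gamma_i$, which we place in the annuli between $P$ and $P'$. The $n_i$ are neither all positive nor all negative.
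\end{definition}

If $b$ is a positive band in $P$ or a negative band in $P'$, then its ends lie on curves with $n_i>0$, and
\begin{equation}\label{eq:push}
c_b=c-\bd P.
\end{equation}
A pair of curves is deleted only when $b$ has both ends on one $\gamma_i$ and a second coefficient $n_j$ is positive. The deleted pair is then parallel to $\gamma_j$.

The next lemma is where the genus of $S$ matters.

\begin{lemma}\label{lem:waves}
Let $c$ be a cycle, and let $e$ be a curve that meets $c$ and has algebraic intersection number zero with it. Then $e$ has waves of both signs at $c$. There is a $\theta$-decomposition $(P,P')$ carrying $c$ such that all positive waves lie in $P$ and all negative waves lie in $P'$.
\end{lemma}

\begin{proof}
The curve $e$ crosses $c$ in both directions, so both kinds of wave occur. Take a regular neighborhood of the positive waves together with the circles of $\bd(S|c)$ that they touch, and add to it any complementary disks. Call the result $P$, and define $P'$ in the same way from the negative waves. These are disjoint subsurfaces with essential boundary. No component of either is an annulus, since parallel curves of $c$ are coherently oriented. As $\chi(S)=-2$, both $P$ and $P'$ are connected with Euler characteristic $-1$, and the rest of $S$ consists of annuli. Each has a nonseparating boundary curve, so each is a pair of pants. The components of $c$ lie in the annuli.

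If this is not a $\theta$-decomposition, then two boundary curves of $P$ are parallel in $S$ and the third is separating. The parallel ones are the positive side $\gamma^+$ and the negative side $\gamma^-$ of a family of parallel curves of $c$. A positive wave has both ends on $\gamma^+$, and it cuts off an annulus containing $\gamma^-$. Every arc of $e|c$ that starts on $\gamma^-$ must then end on $\gamma^+$. So $e$ meets $\gamma^+$ more often than $\gamma^-$, which is absurd.
\end{proof}

Any one positive wave determines $P$ up to isotopy, as the neighborhood of the wave and the circles that it touches. By \eqref{eq:push}, all waves $\beta$ of $e$ give the same cycle $c_\beta$.

\begin{definition}
A \emph{$\varphi$-cycle} is a cycle homologous to the boundary of a surface in $H$ dual to $\varphi$. We choose signs so that $\varphi$ counts the crossings of a loop in $S$ from the negative to the positive side of $c$. Let $x(c)$ be the least value of $-\chi(F)$ over oriented surfaces $F\subset H$ with $\bd F=c$ and no closed components. A $\varphi$-cycle is \emph{peripheral} if it misses $r$ and has no component parallel to $r$. It is \emph{optimal} if it is peripheral and $x(c)=\|\varphi\|$.
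\end{definition}

If a $\varphi$-cycle $c$ misses $r$, then none of its components is a disk curve. A surface in $H$ bounded by $c$ therefore has no disk components, and it is properly embedded in $M$. Hence $x(c)\geq\|\varphi\|$. By Lemma \ref{lem:basic}(1), each component of $c$ meets each generic disk curve. A peripheral cycle consists of essential curves of $\bd M$, and these fall into at most two isotopy classes in $S$.

\begin{lemma}\label{lem:summit}
Let $c$ be a $\varphi$-cycle missing $r$, and let $e$ be a disk curve meeting $c$. Suppose that every wave of $e$ at $c$ crosses $r$. Then the summits of $e$ correspond to its positive waves, and the length of a summit is the number of times that the wave crosses $r$.
\end{lemma}

\begin{proof}
Let $f$ be the step function on $e$ that changes by $\pm1$ at each crossing with $c$, according to the sign of the crossing. Up to a constant, $h_i=f(p_i)$. The local maxima and minima of $f$ are the positive and negative waves, and each contains some $p_i$. So $f$ is monotone between consecutive points $p_i$, and the claim follows.
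\end{proof}

\subsection{Theorems}

Besides standard facts, we use three results. The first is needed only for Corollary \ref{cor:fiber}.

\begin{theorem}[\cite{Bro}; see also \cite{DunThu}]\label{thm:brown}
Let $G=\langle u,v\mid R\rangle$, with $R$ nontrivial and cyclically reduced. Let $\varphi\colon G\to\Z$ have finitely generated kernel, and suppose that $\varphi(v)\neq0$. Then the minimum of $\varphi$ over the nonempty initial subwords of $R$ is attained exactly once if $\varphi(u)\neq0$, and exactly twice if $\varphi(u)=0$.
\end{theorem}

Now let $S^3=V\cup_S H$ be a genus two Heegaard splitting. A \emph{reducing curve} is an essential curve of $S$ that bounds disks in both $V$ and $H$. Reducing curves exist by Waldhausen's theorem.

\begin{theorem}[{\cite[Lemma 2.7 and proof of Corollary 2.8]{SchTho}; see also \cite[Lemma 14.1]{ChoMcC}}]\label{thm:ST}
Let $\lambda$ and $\mu$ bound a complete disk system of $V$, and let $\Sigma=S|(\lambda\cup\mu)$. Suppose that every reducing curve meets $\lambda\cup\mu$. Then there is a curve $\sigma\subset\Sigma$, nonseparating in $S$, with the following property. Every reducing curve contains an arc $W\subset\Sigma$ with both ends on the same circle of $\bd\Sigma$, and $\sigma$ is the only essential, non-boundary-parallel curve in $\Sigma$ that misses $W$.
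\end{theorem}

For a tunnel $\tau$ of a knot in $S^3$, let $d(\tau)$ be the distance in the curve graph of $S$ from $r$ to the set of disk curves.

\begin{theorem}[\cite{Joh,MinMorSch,SchTom}; see {\cite[Section 3]{ChoMcC2}}]\label{thm:distance}
There are tunnels of knots in $S^3$ with $d(\tau)$ arbitrarily large. If $d(\tau)>5$, then the knot is hyperbolic and $\tau$ is its only tunnel.
\end{theorem}

\section{Pushing a Tunnel into a Taut Surface}

We first show that waves point in the direction in which $x$ decreases, and that this direction does not depend on the disk. The first three lemmas do not involve $r$. In each, $c=\sum n_i\gamma_i$ is a $\varphi$-cycle carried by $(P,P')$, with some $n_i>0$. Note that $c-\bd P$ is again a $\varphi$-cycle.

\begin{lemma}\label{lem:attach}
The cycle $c$ bounds a surface $F\subset H$, without closed components, that contains a parallel copy of $P$ and has $-\chi(F)=x(c-\bd P)+1$. Moreover, $|x(c)-x(c-\bd P)|=1$.
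\end{lemma}

\begin{proof}
Take a surface realizing $x(c-\bd P)$. Glue $P$ to it along the curves $\gamma_i$ with $n_i\leq0$, and push the interior of the result off $S$. This gives $F$, so $x(c)\leq x(c-\bd P)+1$. The same construction with $P'$ gives $x(c-\bd P)\leq x(c)+1$. The two values have different parities, because $x(c)$ has the parity of the number of components of $c$.
\end{proof}

\begin{lemma}\label{lem:descent}
Suppose that a disk curve has a positive wave at $c$ lying in $P$. If two of the $n_i$ are positive, assume that neither of the corresponding curves is a disk curve. Then $x(c-\bd P)=x(c)-1$.
\end{lemma}

\begin{proof}
Let $E$ be the disk, and let $F$ realize $x(c)$. Remove the circles of $E\cap F$ by compressing $F$ along innermost disks of $E$ and discarding closed components. This does not increase $-\chi(F)$. An outermost arc of $E\cap F$ cuts off a disk from $E$, which meets $S$ in a wave $\beta$. Boundary compress $F$ along this disk, lowering $-\chi$ by one.

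By Lemma \ref{lem:waves} and \eqref{eq:push}, the new boundary is $c-\bd P$, possibly together with one pair of adjacent, oppositely oriented parallel curves. Join such a pair by an annulus. This creates no sphere, because by hypothesis the curves are not disk curves. After discarding any closed component we find that $x(c-\bd P)\leq x(c)-1$.
\end{proof}

\begin{lemma}\label{lem:unique}
Suppose that $x(c-\bd P)<x(c)$. If two of the $n_i$ are nonpositive, assume that neither of the corresponding curves is a disk curve. Then, for every disk curve $e$, the positive waves of $e$ at $c$ lie in $P$ and the negative waves lie in $P'$.
\end{lemma}

\begin{proof}
Let $c'=c-\bd P$. A positive wave that does not lie in $P$ contains an essential arc $\beta$ of $P'$. If $n_i>0$, then $P'$ meets $\gamma_i$ on the negative side of $c$, which a positive wave cannot reach. So both ends of $\beta$ lie on curves with $n_i\leq0$. These curves occur in $c'$ with their positive sides facing $P'$. Hence $\beta$ is a positive wave of $e$ at $c'$.

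The coefficients of $c'$ with respect to $\bd P'$ are $1-n_i$, so Lemma \ref{lem:descent} applies to $c'$ and $P'$. It gives $x(c)=x(c'-\bd P')<x(c')$, a contradiction. The statement about negative waves now follows from Lemma \ref{lem:waves}.
\end{proof}

The next lemma is a version of the disjointness theorems of \cite{SchTho,Tay}. We prove it in the form that we need.

\begin{lemma}\label{lem:optimal}
An optimal cycle exists. If $c$ is optimal, then every wave of every disk curve at $c$ crosses $r$.
\end{lemma}

\begin{proof}
If a wave $\beta$ at an optimal cycle missed $r$, then $c_\beta$ would miss $r$, and $x(c_\beta)<\|\varphi\|$ by Lemma \ref{lem:descent}. This proves the second statement.

Call an oriented surface $F\subset H$ \emph{admissible} if it is dual to $\varphi$, has no closed components, and $\bd F$ consists of essential curves of $S$ that miss some curve isotopic to $r$. Let $\wh F$ be obtained from $F$ by capping off with disks the boundary curves that are null-homotopic in $M$. These are the curves that are inessential in $\bd M$ once $\bd F$ is moved off $r$. So $\wh F$ has no disk components, and it embeds properly in $M$ as a surface dual to $\varphi$. Thus $\chi_-(\wh F)\geq\|\varphi\|$. Whenever we modify $F$, we cap off boundary curves that are inessential in $S$ and discard closed components. This preserves the homology class and does not increase $\chi_-(\wh F)$.

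Intersecting a norm-minimizing surface with $H$ gives an admissible $F$ with $\chi_-(\wh F)=\|\varphi\|$. Fix a generic disk curve $e=\bd E$. Among all such $F$, choose one that minimizes $(|\bd F\cap e|,|\bd F|)$ lexicographically. By Lemma \ref{lem:basic}, each curve of $\bd F$ meets $e$. Remove the circles of $E\cap F$ by compressions. An outermost disk of $E$ meets $S$ in an essential arc $\beta$ of $S|\bd F$. Let $F'$ be the result of boundary compressing along this disk, so that $|\bd F'\cap e|<|\bd F\cap e|$.

We claim that $\beta$ crosses every curve that is isotopic to $r$ and misses $\bd F$. Otherwise $F'$ is admissible, and we are in one of three cases.
\begin{itemize}
\item Neither end of $\beta$ is on a capped curve. Then $\wh{F'}$ comes from $\wh F$ by cutting along an arc and possibly capping off boundary curves.
\item The ends are on different curves, at least one of them capped. Then $\wh{F'}\cong\wh F$.
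\item Both ends are on the same capped curve. Then $\wh{F'}$ comes from $\wh F$ by cutting along a closed curve and capping off both new boundary curves or neither. This is either a compression or a cut that creates no disk components.
\end{itemize}
In each case $\chi_-(\wh{F'})\leq\chi_-(\wh F)$, contrary to the choice of $F$. This proves the claim.

It follows that no curve of $\bd F$ is isotopic to $r$. Indeed, the ends of $\beta$ are on the same side of $F$, so a push-off of such a curve to the other side would miss $\beta$. Any capped curve therefore bounds a once-punctured torus in $S$ containing $r$. Suppose there is one, and take the innermost. By the claim, $\beta$ lies in its punctured torus. Surgery along $\beta$ turns this curve into two parallel, oppositely oriented curves. Join them by an annulus. The result is an admissible surface $F''$ with $\chi_-(\wh{F''})\leq\chi_-(\wh F)$ whose boundary meets $e$ fewer times, a contradiction.

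So $F=\wh F$, and $\bd F$ consists of essential curves of $\bd M$. Curves of $\bd F$ that are parallel in $S$ are coherently oriented, since otherwise we could join two of them by an annulus. There are at most two isotopy classes of curves, and two distinct ones are independent in $H_1(S)$. Hence $\bd F$ is a peripheral $\varphi$-cycle, and $x(\bd F)\leq-\chi(F)=\|\varphi\|$.
\end{proof}

\begin{lemma}\label{lem:once}
Let $c$ be a peripheral $\varphi$-cycle, and let $b$ be a positive band that crosses $r$ once. Then $b$ lies in $P$ for a $\theta$-decomposition $(P,P')$ carrying $c$, and either
\begin{enumerate}
\item $n_1,n_2>0$, $n_3=0$, and $b$ joins $\gamma_1$ to $\gamma_2$; or
\item $n_1>0$, $n_2=n_3=0$, and neither $\gamma_2$ nor $\gamma_3$ is a disk curve.
\end{enumerate}
In particular, no curves are deleted in forming $c_b$, and Lemma \ref{lem:unique} applies if $x(c_b)<x(c)$.
\end{lemma}

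\begin{proof}
Let $P$ be a neighborhood in $S|c$ of $b$ and the circles that it touches. If $b$ joins two curves of $c$, they are not parallel, so the third boundary curve of $P$ is nonseparating. As $c$ has at most two isotopy classes of curves, we get (1). If both ends of $b$ are on one curve, then the other two boundary curves of $P$ each cross $r$ once. So they are nonseparating, they do not occur in $c$, and by Lemma \ref{lem:basic} they are not disk curves.
\end{proof}

\begin{proposition}\label{prop:equiv}
Let $c$ be any optimal cycle and $e$ any generic disk curve. The following are equivalent.
\begin{enumerate}
\item The tunnel $\tau$ can be isotoped into a taut surface dual to $\varphi$.
\item The height sequence of $e$ has a peak.
\item There is a positive band $b$ for $c$ that crosses $r$ once and has $x(c_b)<x(c)$.
\end{enumerate}
\end{proposition}

\begin{proof}
By Lemmas \ref{lem:summit} and \ref{lem:optimal}, (2) holds if and only if some positive wave of $e$ at $c$ crosses $r$ exactly once. So (2) implies (3), by Lemma \ref{lem:descent}.

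Assume (3), and take $P$ from Lemma \ref{lem:once}. The curve $e$ meets every component of $c$, and by Lemma \ref{lem:unique} its positive waves lie in $P$. We claim that one of them is isotopic to $b$. This is clear in case (2) of Lemma \ref{lem:once}. In case (1), a wave that is not isotopic to $b$ has both ends on $\gamma_1$, say, and separates $\gamma_2$ from $\gamma_3$. An arc of $e\cap P$ starting on $\gamma_2$ must then end on $\gamma_1$, and this arc is the required wave. It crosses $r$ exactly once, so (2) holds. Since (2) does not mention $c$, we see that (3) holds for one optimal cycle if and only if it holds for all.

Still assuming (3), Lemma \ref{lem:attach} gives a surface $F\subset H$ with $\bd F=c$ and $-\chi(F)=\|\varphi\|$, which contains a properly embedded arc parallel to $b$. The arc $b$ runs once along $\bd n(\tau)$ and otherwise lies in $\bd M$, so it is properly isotopic in $M$ to $\tau$. Thus $\tau$ can be isotoped into $F$.

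We must check that $F$ is taut. It has no disk or sphere components, so $\chi_-(F)=\|\varphi\|$. Suppose that $c$ has oppositely oriented curves on one torus of $\bd M$. They are not parallel in $S$, so the ends of $\tau$ lie in different annuli of $\bd M|c$. One of these annuli is bounded by positive sides of $c$ and the other by negative sides. Every positive band then crosses $r$ an even number of times, contrary to (3). This proves (1).

Finally, assume that $\tau$ lies in a taut surface $F$. Discard its closed components, and push $F$ slightly off $\tau$ so that $\tau$ is on its positive side. Now $F\subset H$, and $c'=\bd F$ is a peripheral $\varphi$-cycle with $x(c')\leq-\chi(F)=\|\varphi\|$. So $c'$ is optimal. The trace of the push is a disk in $H$ that meets $F$ in an arc and meets $S$ in a positive band $b$ crossing $r$ once. Boundary compressing along this disk gives $x(c'_b)<x(c')$. So (3) holds for $c'$, and hence for $c$.
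\end{proof}

Replacing $\varphi$ by $-\varphi$ shows that a negative band serves equally well in (3).

\begin{proof}[Proof of Theorem \ref{thm:main}]
Combine Lemma \ref{lem:optimal} and Proposition \ref{prop:equiv}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:fiber}]
Let $\varphi$ be dual to a connected fiber. Choose a complete disk system of $H$ that meets $r$ as few times as possible. Then $r$ spells a cyclically reduced word $R$ in the dual generators $u,v$, since a cancelling pair of letters would allow us to surger the system and remove intersections. We may assume that $\varphi(v)\neq0$. The curve $e$ dual to $u$ is then generic, and the points of $e\cap r$ are the letters $u^{\pm1}$ of $R$.

Define the level of a letter to be the average of $\varphi$ on the initial subwords ending just before and just after it. Up to a constant, the height of a point of $e\cap r$ is minus the level of its letter. By Theorem \ref{thm:brown}, and because $R$ is cyclically reduced, exactly one letter $u^{\pm1}$ has least level. So the height sequence has a unique maximum, which is a peak. Hence $\tau$ lies in a taut surface without closed components. Such a surface is isotopic to the fiber \cite{Thu}.
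\end{proof}

\section{Tunnels in the $3$-Sphere}

In this section $K\subset S^3$ is a nontrivial, nonsplit, oriented link with exterior $M$ and tunnel $\tau$, and $\varphi$ is dual to a Seifert surface. Every Seifert surface for $K$ is connected. Otherwise the two-generator group $\pi_1(M)$ would map onto a free group of rank two, and so would be free. Taut surfaces without closed components are therefore the same as minimal genus Seifert surfaces. Let $V$ be the handlebody complementary to $H$, and fix a reducing curve $Q$.

\subsection{Knots}

The first lemma holds for any primitive class $\varphi\in H^1(H;\Z)$.

\begin{lemma}\label{lem:Q}
Let $s\subset S$ be a nonseparating curve that bounds a disk in $V$, meets $Q$, and has $\varphi(s)=0$.
\begin{enumerate}
\item There is a $\theta$-decomposition with curves $s,\lambda,\mu$ such that every wave of $Q$ at $s$ lies in one of its pairs of pants, and each pair of pants contains such a wave. The curves $\lambda$ and $\mu$ bound disks in $V$.
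\item Let $c$ be a $\varphi$-cycle that misses $s$ and has no component parallel to $s$. Suppose that every wave of $Q$ at $c$ crosses $s$. Then $c$ is a single curve, crossing each of $\lambda$ and $\mu$ once. Each wave of $Q$ at $c$ crosses $s$ always in the same direction.
\item If, in addition, a wave $b$ of $Q$ at $c$ crosses $s$ exactly once, then $b$ can be isotoped off $\lambda\cup\mu$. The curves $\lambda$ and $\mu$ are then the only ones that bound disks in $V$, cross $c$ once, and miss $s\cup b$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Apply Lemma \ref{lem:waves} to the cycle $s$ and the curve $Q$. Both bound disks in $V$. Surgering the first disk along an outermost subdisk of the second gives disks bounded by $\lambda$ and $\mu$.

(2) Cutting $V$ along the disk bounded by $s$ leaves a solid torus with meridian $\lambda$, so $\varphi(\lambda)=\pm1$. Let $\omega$ be a wave of $Q$ at $s$. Its interior misses $s$, so it contains no wave at $c$, and it crosses $c$ always in the same direction. Closing up $\omega$ along $s$ gives a curve isotopic to $\lambda$. Hence $\omega$ crosses $c$ exactly once. So $c$ meets each pair of pants in a single arc from $\lambda$ to $\mu$, and $c$ is connected. If a wave at $c$ crossed $s$ in both directions, it would contain a wave at $s$ that misses $c$. We have just seen that there is none.

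(3) Take one wave of $Q$ at $s$ on each side of $s$. In the four-holed sphere $S|(c\cup s)$ they form four arcs, joining each side of $s$ to each side of $c$. These arcs miss $\lambda\cup\mu$ and cut the four-holed sphere into two disks. Each half of $b$ is an arc of $Q$ from $c$ to $s$. It crosses none of the four arcs, so it is isotopic to one of them. Thus $b$ can be isotoped off $\lambda\cup\mu$.

Say that $b$ is positive. The complement of $s\cup b$ in $S|c$ is an annulus. One of its boundary circles is the negative side of $c$, and the other contains the two arcs into which $\bd b$ divides the positive side. A curve that crosses $c$ once and misses $s\cup b$ is determined, up to Dehn twists about $c$, by which of these two arcs it meets. The curves $\lambda$ and $\mu$ meet different arcs. Twisting either of them $j$ times about $c$ gives a curve representing $c^{\pm j}$ in $\pi_1(V)$, which is nontrivial for $j\neq0$.
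\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:knots}]
Let $c$ be optimal. By Lemmas \ref{lem:optimal} and \ref{lem:Q}, it is a single curve. It is null-homologous in $H$ and is not a disk curve, so it meets every disk curve, by Lemma \ref{lem:basic}(2).

Let $(P,P')$ be given by Lemma \ref{lem:waves} for $c$ and $Q$, with $c=\gamma_1$. The curves $\gamma_2$ and $\gamma_3$ miss $c$, so they are not disk curves. By Lemmas \ref{lem:descent} and \ref{lem:unique}, the positive waves of every disk curve lie in $P$. So they are all isotopic to a positive wave of $Q$. Let $w$ be the absolute value of the algebraic intersection number of $\gamma_2$ and $r$. By Lemma \ref{lem:Q}(2), each wave of $Q$ crosses $r$ exactly $w$ times, always in the same direction. By Lemma \ref{lem:summit}, every summit has length $w$. Theorem \ref{thm:main} then shows that $\tau$ lies in a minimal genus Seifert surface if and only if $w=1$.

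Let $F\subset H$ realize $x(c)$; it is a minimal genus Seifert surface. As in the proof of Lemma \ref{lem:descent}, we may assume that there is an outermost disk $D\subset H|F$ that meets $S$ in a wave $\beta$ of $Q$. This disk misses one of the two copies of $F$ in $\bd(H|F)$, say $F^-$. Intersection number with $D$ defines a homomorphism $H_1(H|F)\to\Z$ that vanishes on $H_1(F^-)$ and sends $r$ to $\pm w$. It is onto, because $\beta$ does not separate $S|c$.

Now $M|F$ is obtained from $H|F$ by attaching a $2$-handle along $r$. So the cokernel of $H_1(F^-)\to H_1(M|F)$ maps onto $\Z/w\Z$. A Seifert matrix of $F$ presents this cokernel and has determinant $\pm a(K)$. Hence $w$ divides $a(K)$.
\end{proof}

\subsection{Twist Families}\label{sec:twist}

If $K$ is a knot, take $\lambda$ and $\mu$ from Lemma \ref{lem:Q} with $s=r$. If $K$ has two components, let $\lambda$ and $\mu$ be their meridians, chosen to miss $r$. In both cases $r$ lies in the four-holed sphere $\Sigma=S|(\lambda\cup\mu)$, and $|\varphi(\lambda)|=|\varphi(\mu)|=1$.

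The tunnel is \emph{simple} if some reducing curve misses $\lambda\cup\mu$. Otherwise Theorem \ref{thm:ST} gives the curve $\sigma$ and an arc $W\subset Q$. We have $\sigma\neq r$. For two-component links this holds because $r$ is separating. For knots it holds because each component of $\Sigma|r$ contains a wave of $Q$ at $r$, which $W$ would have to cross. In the terminology of \cite{ChoMcC}, $\{\lambda,\mu\}$ is the principal pair, and $\sigma$ is the disk replaced by the last cabling.

Essential, non-boundary-parallel curves in $\Sigma$ are indexed by slopes. Write $\Delta(s,t)$ for half the geometric intersection number of two slopes. So $\tau$ is integral when $\Delta(r,\sigma)=1$. Every slope $s$ bounds a disk in $V$. Cutting $V$ along it leaves a neighborhood of a link $L_s$ with meridians $\lambda$ and $\mu$, and the disk is dual to a tunnel of $L_s$. We have $L_r=K$.

Call $s$ \emph{compatible} if $\varphi(s)=0$. In that case $\varphi$ is the Seifert class of an orientation of $L_s$. Among three slopes at pairwise distance one, one is separating in $S$, one is nonseparating and compatible, and the third has $\varphi=\pm2$. When $\tau$ is integral, the two strands of $K$ pass through $\sigma$ in opposite directions exactly when $\sigma$ is compatible.

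For compatible $s$, there is a unique $\varphi$-cycle $c_s$ that misses $s$ and crosses each of $\lambda$ and $\mu$ once. Indeed, such a cycle meets $\Sigma$ in the two arcs of slope $s$, and its homology class determines the twisting about $\lambda$ and $\mu$.

Suppose that $s$ and $t$ are compatible and $\Delta(s,t)=1$. The arcs of slopes $s$ and $t$ cut $\Sigma$ into two squares. Each square contains an arc joining its two sides of slope $s$. These two arcs are a positive and a negative band for $c_s$. Each crosses $s$ once, and surgery along either gives $c_t$. By Lemma \ref{lem:attach}, $|x(c_s)-x(c_t)|=1$. Conversely, any band for $c_s$ that lies in $\Sigma$ and crosses $s$ once arises in this way from some $t$.

\begin{lemma}\label{lem:cs}
The cycle $c_r$ is optimal for $K$. If $\tau$ is not simple and $s\neq\sigma$ is compatible, then $L_s$ is nontrivial and nonsplit, and $c_s$ is optimal for $L_s$.
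\end{lemma}

\begin{proof}
Suppose that $\tau$ is not simple and that $L_s$ is trivial or split. Then the genus two splitting of the exterior of $L_s$ is reducible, so some reducing curve misses $s$. Theorem \ref{thm:ST} gives $s=\sigma$.

Now let $s$ be $r$, or any slope as in the statement, and let $c$ be optimal for $L_s$. We must show that $c$ crosses each of $\lambda$ and $\mu$ once. If $s$ is separating, then in each once-punctured torus of $S|s$ the cycle $c$ consists of coherent parallel curves, with algebraic intersection number $\pm1$ with the meridian. The claim follows. If $s$ is nonseparating, the claim follows from Lemma \ref{lem:Q}(2), provided that Lemma \ref{lem:Q}(1) produces our pair $\lambda,\mu$. For $s=r$ this is the definition. Otherwise $W$ crosses $s$ at least twice, and a subarc between consecutive crossings is a wave of $Q$ at $s$ lying in $\Sigma$. This wave determines the pair.
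\end{proof}

\begin{lemma}\label{lem:far}
Suppose that $\tau$ is not simple, and that $s$ is compatible with $\Delta(s,\sigma)\geq2$. Then $Q$ has a wave $\beta$ at $c_s$ that crosses $s$ once. If $t$ is compatible and $\Delta(t,s)=\Delta(t,\sigma)=1$, then $\beta$ can be chosen so that $(c_s)_\beta=c_t$.
\end{lemma}

\begin{proof}
View the interior of $\Sigma$ as the quotient of $\mathbb{R}^2\setminus\Z^2$ by the half turns about lattice points, with $s$ vertical. Then $c_s$ lifts to the vertical lines $\ell_i$ through the points $(i,0)$, and $s$ lifts to the lines midway between them. Let $\sigma$ have slope $p/q$, where $q=\Delta(s,\sigma)\geq2$.

The arc $W$ runs along an arc of slope $\sigma$, once around a boundary circle, and back. So it lifts to a path that follows the segment from $(0,0)$ to $(2q,2p)$, passing to one side of $(q,p)$. This path crosses $\ell_1,\dots,\ell_{2q-1}$ in order. Twisting about $\lambda$ and $\mu$ may add crossings at the two ends of $W$, but does not affect the subarcs between the crossings just listed.

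The crossings with $\ell_{q-1}$ and $\ell_{q+1}$ are exchanged by the half turn about $(q,p)$. So they are crossings of the same arc of $c_s$ in opposite directions. Therefore one of the two subarcs of $W$ between $\ell_{q-1}$, $\ell_q$ and $\ell_{q+1}$ is a wave, and it crosses $s$ once.

Given $t$, choose coordinates in which $t$ is horizontal and $p=1$. After applying the half turn about $(q,1)$ if necessary, the path passes below $(q,1)$. Its subarc from $\ell_{q-1}$ to $\ell_q$ then joins the vertical sides of the square $[q-1,q]\times[0,1]$ inside that square. As noted above, this is a band whose surgery gives $c_t$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:class}]
Suppose first that $\tau$ is simple. A reducing curve that misses $\lambda\cup\mu$ is a slope other than $r$. It crosses $c_r$ and $r$ alternately, so its waves at $c_r$ cross $r$ once. If instead $\tau$ is not simple and $\Delta(r,\sigma)\geq2$, then Lemma \ref{lem:far} gives a wave of $Q$ at $c_r$ that crosses $r$ once. In both cases Lemma \ref{lem:descent} and Proposition \ref{prop:equiv} show that $\tau$ lies in a minimal genus Seifert surface. From now on, $\Delta(r,\sigma)=1$.

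\smallskip
\emph{Suppose that $\sigma$ is compatible.} Then $r$ is separating. By Proposition \ref{prop:equiv}, it is enough to show that $x(c_\sigma)<x(c_r)$. If not, then $x(c_\sigma)=x(c_r)+1\geq1$. So the single curve $c_\sigma$ is not a disk curve, and it meets $Q$ by Lemma \ref{lem:basic}(2).

The curves of $c_\sigma\cup c_r$ form a $\theta$-decomposition, and neither curve of $c_r$ is a disk curve. By Lemma \ref{lem:unique}, each wave of $Q$ at $c_\sigma$ is isotopic to one of the two bands in $\Sigma$ that turn $c_\sigma$ into $c_r$. In particular, each such wave crosses $\sigma$ exactly once.

Apply Lemma \ref{lem:Q} with $s=\sigma$ and $c=c_\sigma$. Our curves $\lambda$ and $\mu$ bound disks in $V$, cross $c_\sigma$ once, and miss both $\sigma$ and these bands. By part (3), they are the curves given by part (1). So both components of $\Sigma|\sigma$ contain waves of $Q$ at $\sigma$. But $W$ lies in one of these components and must cross the wave there. This is impossible, since $Q$ is embedded. Part (1) of the theorem is proved.

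\smallskip
\emph{Suppose that $\sigma$ is not compatible.} Choose slope coordinates with $\sigma=\infty$ and $r=0$. Every integer slope $n$ is compatible, and $L_n=K_n$. By Lemma \ref{lem:cs}, $\|K_n\|=x(c_n)$, and consecutive values differ by one.

This sequence has no local maximum. For suppose that $x(c_{n-1})$ and $x(c_{n+1})$ are both less than $x(c_n)$. Let $\beta$ be a wave of a generic disk curve at $c_n$. By Lemmas \ref{lem:once} and \ref{lem:unique}, $(c_n)_\beta$ equals both $c_{n-1}$ and $c_{n+1}$, which are not isotopic. As the sequence is bounded below, there is an $n_0$ with $x(c_n)=x(c_{n_0})+|n-n_0|$. If $n\neq n_0$, then Proposition \ref{prop:equiv} puts $\tau_n$ in a minimal genus Seifert surface.

Now let $n=n_0$, and suppose that $\tau_n$ lies in such a surface. By Proposition \ref{prop:equiv}, there is a positive band $b$ for $c_n$ that crosses the curve of slope $n$ once and lowers $x$. We claim that $b$ can be isotoped into $\Sigma$.

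If the slope $n$ is separating, cut $S$ along it and along $c_n$. Each half of $b$ joins two boundary circles of a pair of pants. Such an arc is unique up to isotopy, and it can be chosen to miss $\lambda\cup\mu$. If the slope $n$ is nonseparating, then $c_n$ is a single curve, which meets $Q$. By Lemmas \ref{lem:once} and \ref{lem:unique}, $b$ is isotopic to a wave of $Q$, so Lemma \ref{lem:Q}(3) proves the claim.

Hence $(c_n)_b=c_t$ for a compatible slope $t$ with $\Delta(t,n)=1$ and $x(c_t)<x(c_n)$. We have $t\neq\sigma$ because $\sigma$ is not compatible, and $t\neq n\pm1$ because $n=n_0$. So $\Delta(t,\sigma)\geq2$. By Lemma \ref{lem:far}, $Q$ has a wave at $c_t$ whose surgery gives $c_n$. Lemma \ref{lem:descent} then gives $x(c_n)<x(c_t)$, a contradiction. This proves part (2).

Finally, reversing one component of a two-component link leaves $\sigma$ unchanged, and switches $\varphi(\sigma)$ between $0$ and $\pm2$. So part (1) applies to at least one of the two relative orientations.
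\end{proof}

\section{Tunnels That Lie in No Minimal Genus Seifert Surface}

We build examples from a two-component link $Y\cup U\subset S^3$ with linking number one and a tunnel whose meridian we call $z$. Let $S^3=V\cup_S H$ be the associated splitting, and fix $k\geq2$. Let $\varphi$ take the value $k$ on the meridian of $Y$ and $1$ on the meridian of $U$.

An optimal cycle for this class has the form $c=\gamma_1+\gamma_2$, where $\gamma_1$ is a $(k,-1)$-cable of $Y$ and $\gamma_2$ is a longitude of $U$. Choose a positive band from $\gamma_1$ to $\gamma_2$ that crosses $z$ once and misses the meridian of $U$. Twist it $n$ times about $z$, and let $J_n\subset S$ be the curve obtained by surgering $c$ along it. The curves $J_n$ are pairwise nonisotopic in $S$. So, by Lemmas \ref{lem:attach} and \ref{lem:unique}, $x(J_n)=x(c)+1$ for all but at most one $n$.

\begin{lemma}\label{lem:example}
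If $x(J_n)=x(c)+1$, then $J_n$ is a nontrivial knot in $S^3$, and it has a tunnel $\tau$ with $w(J_n,\tau)=k$. The meridian of $\tau$ is a curve in $S$ that misses $J_n$.
\end{lemma}

\begin{proof}
Write $J=J_n$. It crosses the meridian of $U$ once. So $V$ is a neighborhood of a push-off of $J$ together with a tunnel $\tau$, whose meridian $r\subset S$ misses $J$. As $J$ is a $\varphi$-cycle, $\varphi$ is the Seifert class of this knot. In $H_1(V)$ we have $\gamma_1=kY$ and $J=kY+U$. The disk bounded by $r$ defines a surjection $H_1(V)\to\Z$ that kills $J$. Hence $\gamma_1$ and $r$ have algebraic intersection number $\pm k$.

Since $x(J)\geq1$, the curve $J$ is not a disk curve, and so it meets every disk curve. The curves $\gamma_1$ and $\gamma_2$ miss $z$, so they are not disk curves. By Lemma \ref{lem:unique}, every wave of a disk curve at $J$ lies in one of the two pairs of pants bounded by $J$, $\gamma_1$ and $\gamma_2$. So every wave has algebraic intersection number $\pm k$ with $r$. In particular, $r$ meets every disk curve, and the knot is nontrivial. By Lemma \ref{lem:Q}(2), the waves of a reducing curve cross $r$ exactly $k$ times. Lemma \ref{lem:summit} now gives $w(J,\tau)=k$.
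\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:examples}]
(1) By Theorem \ref{thm:distance}, there is a knot with a tunnel $\tau_0$ for which $d(\tau_0)$ is as large as we please. Extend its meridian $r_0$ to a $\theta$-decomposition by curves $r_0,\lambda,\mu$ that bound disks in $V$. Let $z$ be a separating slope in $S|(\lambda\cup\mu)$ with $\Delta(z,r_0)=1$. It is the meridian of a tunnel of a two-component link. A Dehn twist of $z$ about $r_0$ changes the linking number by one, so we may assume that the linking number is one.

Apply Lemma \ref{lem:example}. Consecutive curves in the sequence $r,J_n,\gamma_1,z,\lambda,r_0$ are disjoint, so $d(\tau)\geq d(\tau_0)-5$. When this exceeds $5$, the knot $J_n$ is hyperbolic and $\tau$ is its only tunnel. As $d(\tau)$ is unbounded, we obtain infinitely many knots.

(2) Let $Y\cup U$ be the Hopf link. Then $x(c)=0$, so $c$ bounds an annulus in $H$. Adding the band to this annulus gives a genus one Seifert surface for $J_n$. Consider its Seifert matrix in the basis formed by the core of the annulus and a curve running once over the band. The first diagonal entry is $\pm k$, because $\gamma_1$ and $\gamma_2$ have linking number $k$. Increasing $n$ by one adds a full twist to the band, which changes the second diagonal entry by one and fixes the other entries. So the determinants form an arithmetic progression with difference $\pm k$.

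By Lemma \ref{lem:example} and Theorem \ref{thm:knots}, these determinants are multiples of $k$, and so both $k$ and $-k$ occur. If one value of $n$ is excluded from Lemma \ref{lem:example}, then it has $x(J_n)=-1$. That knot is trivial, and its determinant is $0$. So the lemma applies to the two values of $n$ with determinant $\pm k$.

(3) Start instead with the $(2,4)$-torus link $Y\cup U$, oriented to have linking number $2$. Let $z$ be the meridian of a tunnel, and let $\varphi$ take the values $2$ and $1$ on the meridians of $Y$ and $U$. An optimal cycle now has the form $c=2\gamma_1+\gamma_2$, where $\gamma_1$ is a longitude of $Y$ with framing $-1$ and $\gamma_2$ is a longitude of $U$. As before, choose a positive band $b$ from $\gamma_1$ to $\gamma_2$ that crosses $z$ once and has $x(c_b)>x(c)$. Then $c_b=\gamma_1+J$, where $\gamma_1$, $\gamma_2$ and $J$ form a $\theta$-decomposition $(P,P')$ with $V\cong P\times I$.

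Take an essential arc in $P$ with both ends on $\gamma_2$, and let $r$ be the boundary of the product disk over this arc. Then $r$ is the meridian of a tunnel for the oriented link $\gamma_1\cup J$. This link has Seifert class $\varphi$ and linking number $-1+2=1$, so it is nonsplit. By Lemma \ref{lem:unique}, every wave of a generic disk curve at $c_b$ lies in $P$ or $P'$ and has both ends on $J$. So it crosses $r$ exactly twice. By Lemma \ref{lem:summit} there is no peak, and Theorem \ref{thm:main} shows that the tunnel lies in no minimal genus Seifert surface.
\end{proof}

\end{document}
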